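\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Theorem \ref{Main}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bing spaces and abelian groups]{A short proof that Bing spaces have
non-abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with a question of R.H. Bing, Barmak and Sadofschi Costa proved
that a compact two-dimensional polyhedron with the fixed point property and
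abelian fundamental group is rationally acyclic. Their proof depends on
Browning's homotopy classification of $2$-complexes. We give a short proof which
needs no classification. It is based on linear algebra in the chain complex of
the universal cover.
\end{abstract}

\subjclass[2020]{55M20, 57K20, 57M05}

\keywords{Fixed point property, two-dimensional complexes, Reidemeister trace,
Fox ideals.}

\maketitle

\section{Introduction}

The first of the problems posed by R.H. Bing in \cite{Bing} asks whether a
compact two-dimensional polyhedron of even Euler characteristic can have the
\textit{fixed point property}, that is, whether all of its continuous self-maps
can have fixed points. Such a polyhedron is not rationally acyclic. Following
Barmak and Sadofschi Costa \cite{BS}, we use the name \textit{Bing space} for a
compact two-dimensional polyhedron $X$ which has the fixed point property
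although $\wt{H}_*(X;\Q)\neq 0$.

The simply-connected case was studied by Waggoner \cite{Waggoner2}. Bing's
problem was eventually solved by Sadofschi Costa \cite{SC}, who found a Bing
space with Euler characteristic $2$ and fundamental group of order $243$. The
subject of this note is the main result of \cite{BS}.

\begin{maintheorem}[Barmak, Sadofschi Costa]
The fundamental group of a Bing space is not abelian.
\end{maintheorem}

The proof in \cite{BS}, which is the only one we know of, has three stages.
Obstruction theory and Jiang's theorem on the homotopy invariance of the fixed
point property reduce the problem to complexes of minimum Euler characteristic.
Browning's classification of $2$-complexes with finite abelian fundamental
group, applied twice, reduces it further to the presentations
$\langle a,b\mid a^m,b^n,[a,b]\rangle$. For these, a map with Nielsen number
zero is constructed by hand.

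We replace all three stages by one computation, valid in any cell structure and
for any positive second Betti number. Let $G$ be the fundamental group and let
$I\subseteq \Z G$ be the ideal generated by the coordinates of the $2$-cycles of
the universal cover. By altering a map inside the $2$-cells, one can add any
element of $I$ to its Reidemeister trace. The key observation is that $I$
contains the augmentation ideal. Hence the whole Reidemeister trace can be
cancelled as soon as the ordinary Lefschetz number satisfies a congruence, and
this congruence is read off from $H_2(G)=\Lambda^2G$. As in \cite{BS}, Jiang's
theorem on the least number of fixed points then turns a map with Nielsen number
zero into a map without fixed points.

Several ingredients have been used before. Retracting onto a subpolyhedron
without separating points is a step in \cite{Waggoner} and in
\cite[Proposition 3.6]{BS}. The ideal $I$ is known as the second Fox ideal (see
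\cite{Lustig}). The endomorphism of $G$ in Lemma \ref{Congruence} is modeled on
the one induced by the map of \cite[Lemma 4.2]{BS}. Computing a Lefschetz number
modulo an integer by means of $H_2(G)$ is the idea of \cite[Theorem 2.2]{SC},
where it serves the opposite purpose of producing fixed points.

Section \ref{Prelim} collects the general results that we quote. The ideal $I$
is studied in Section \ref{Fox} and the theorem is proved in Section
\ref{Abelian}.

\section{Preliminaries}\label{Prelim}

Homology has integer coefficients unless others are indicated, and
$\Z_d=\Z/d\Z$. A space with the fixed point property is connected, and its
retracts also have this property. By a classical theorem of Borsuk and
Kuratowski, a compact connected polyhedron with $H_1(X;\Q)\neq 0$ retracts onto
a circle (see \cite[\S 57]{Kuratowski}). Thus a Bing space $X$ has $H_1(X)$
finite and $H_2(X)\neq 0$. Note that the second homology group of a $2$-complex
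is free abelian.

We write $L(f)$ and $N(f)$ for the Lefschetz and Nielsen numbers of a self-map
$f$. The Nielsen number is a homotopy invariant, and $N(uv)=N(vu)$ for maps
$u:X\to Y$, $v:Y\to X$ between compact connected polyhedra
\cite[Chapter I]{JiangBook}. A point $x$ of a polyhedron is a \textit{local
separating point} if it disconnects some connected open neighborhood of itself.

\begin{theorem}[Jiang, {\cite[Main Theorem]{Jiang}}]\label{JiangThm}
Suppose that a compact connected polyhedron has no local separating points and
is not a surface, with or without boundary. Then each of its self-maps $f$ is
homotopic to a map with exactly $N(f)$ fixed points.
\end{theorem}

Let $K$ be the complex of a finite presentation of a group $G$. It has one
vertex, $n$ edges representing generators $a_1,\ldots,a_n$ of $G$, and $k$ cells
of dimension two. The cellular chain complex of the universal cover $\wt{K}$ is
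a complex of free $\Z G$-modules
$$C_2\xrightarrow{\ \partial\ } C_1\xrightarrow{\ \partial\ } C_0=\Z G,$$
exact at $C_1$. Lifting the cells we obtain bases $e_1,\ldots,e_k$ of $C_2$ and
$x_1,\ldots,x_n$ of $C_1$, with $\partial x_i=a_i-1$. Coordinates and matrices
always refer to these bases. Let $\eps:\Z G\to\Z$ be the augmentation. Its
kernel $J$ is generated by the elements $a_i-1$. If $c$ is a chain of $\wt{K}$,
its projection $\ov{c}$ to $K$ is obtained by applying $\eps$ to each
coordinate. Hopf's theorem \cite[Chapter II, Theorem 5.2]{Brown} gives a natural
exact sequence
\begin{equation}\label{Hopf}
H_2(\wt{K})\xrightarrow{\ z\mapsto\ov{z}\ } H_2(K)\longrightarrow H_2(G)
\longrightarrow 0.
\end{equation}
For abelian $G$, the group $H_2(G)$ is naturally isomorphic to the exterior
square $\Lambda^2G$ \cite[Chapter V, Theorem 6.4]{Brown}.

Every endomorphism $\phi$ of $G$ is induced by a cellular map $f:K\to K$: send
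the $i$-th edge to a loop representing $\phi(a_i)$ and extend over the
$2$-cells. Given a cellular map $f$, let $\wt{f}$ be its lift fixing the base
vertex, let $F_i$ be the matrix whose rows are the images under $\wt{f}$ of the
basis elements of $C_i$, and put
$$T(f)=\tr F_0-\tr F_1+\tr F_2\in\Z G.$$
The matrices $\eps(F_i)$ describe the chain map of $f$ on $K$, so
$\eps(T(f))=L(f)$. The classical formula for the Reidemeister trace can be
stated as follows.

\begin{theorem}[Reidemeister, Wecken; see {\cite[Section 1]{Husseini}}]
\label{Trace}
If $f$ induces $\phi$, then $N(f)$ is the number of classes of the relation
$g\sim\phi(h)gh^{-1}$ in $G$ over which the coefficients of $T(f)$ have non-zero
sum. In particular, $T(f)=0$ implies $N(f)=0$.
\end{theorem}

\section{Spherical cycles and the augmentation ideal}\label{Fox}

From now on $K$ is a complex as above such that \textit{$G$ is finite abelian
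and $H_2(K)\neq 0$}. Then the ring $\Z G$ is commutative, $H_1(K)=G$, and
$H_2(K)$ has rank $k-n>0$. In this section we see how much freedom there is to
change $T(f)$.

\begin{definition}
We denote by $I$ the ideal of $\Z G$ generated by the coordinates of the
elements of $H_2(\wt{K})=\ker(\partial:C_2\to C_1)$.
\end{definition}

\begin{lemma}\label{Modify}
For every cellular map $f:K\to K$ and every $t\in I$ there is a cellular map
$f':K\to K$ with $T(f')=T(f)+t$.
\end{lemma}

\begin{proof}
Since $H_2(\wt{K})$ is a submodule of $C_2$, we can write $t=t_1+\dots+t_k$,
where $t_j$ is the $j$-th coordinate of some $z_j\in H_2(\wt{K})$. By the
Hurewicz theorem, $z_j$ is represented by a map $S^2\to\wt{K}$ with any
prescribed basepoint. For each $j$, pinch off a sphere from the interior of the
$j$-th $2$-cell of $K$. Let $f'$ be given by the projection of $z_j$ on this
sphere and by $f$ on the remaining copy of $K$. Then $f'$ agrees with $f$ on the
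$1$-skeleton and its lift sends $e_j$ to $\wt{f}(e_j)+z_j$. Thus $F_0$ and $F_1$
do not change, and $\tr F_2$ increases by $t$.
\end{proof}

The next lemma is the heart of the proof. The map $s$ which appears in it is the
usual chain homotopy associated to a central element of a group.

\begin{lemma}\label{Augmentation}
The augmentation ideal $J$ is contained in $I$.
\end{lemma}

\begin{proof}
We first show that each $a_i-1$ is nilpotent modulo $I$. By commutativity,
$y\mapsto (a_i-1)y-(\partial y)x_i$ is a $\Z G$-linear map $C_1\to C_1$ whose
values are cycles, hence boundaries. As $C_1$ is free, there is a linear map
$s:C_1\to C_2$ with
$$\partial s(y)=(a_i-1)y-(\partial y)x_i.$$
Taking $y=\partial e_j$ we see that $(a_i-1)e_j-s(\partial e_j)$ is a cycle, so
its coordinates lie in $I$. Therefore the $k\times k$ matrix of $s\partial$ is
congruent modulo $I$ to $a_i-1$ times the identity. Its determinant is zero,
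because $s\partial$ factors through a free module of rank $n<k$. Hence
$(a_i-1)^k\in I$. It follows that every element of $1+J$ is invertible modulo
$I$.

Now fix $i$ and let $m$ be the order of $a_i$. Since $a_i^m-1=0$, there is
$c\in C_2$ with
$$\partial c=(1+a_i+\dots+a_i^{m-1})x_i,$$
and $(a_i-1)c$ is a cycle. In $K$ we have $\partial\ov{c}=m\ov{x}_i$. If $q$ is
the greatest common divisor of the coordinates of $\ov{c}$, then
$(m/q)\ov{x}_i=\partial(\ov{c}/q)$ is an integral boundary. But $\ov{x}_i$ has
order $m$ in $H_1(K)=G$, so $q=1$. Consequently some integer combination $u$ of
the coordinates of $c$ satisfies $\eps(u)=1$. As $(a_i-1)c$ is a cycle,
$(a_i-1)u\in I$. As $u$ is invertible modulo $I$, we conclude that $a_i-1\in I$.
\end{proof}

\section{Maps without fixed points}\label{Abelian}

In this section we find a map to which the two previous lemmas apply, and we
deduce the theorem. The hypotheses on $K$ are those of Section \ref{Fox}.

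\begin{lemma}\label{Congruence}
There is a cellular map $f:K\to K$ with $L(f)\in\eps(I)$.
\end{lemma}

\begin{proof}
Write $G=\langle b_1\rangle\times\dots\times\langle b_r\rangle$, where $b_j$ has
order $m_j$ and $m_r\mid\dots\mid m_2\mid m_1$. We allow trivial factors, so we
may assume $r\geq 2$. Let $f$ induce the endomorphism $\phi$ given by
$$\phi(b_1)=b_1,\qquad \phi(b_2)=b_2^{-1},\qquad \phi(b_j)=1\quad (j>2).$$
The group $\Lambda^2G$ is the direct sum, over $i<j$, of the cyclic groups
$\langle b_i\wedge b_j\rangle$ of order $m_j$. So it is annihilated by $m_2$,
and $-\Lambda^2\phi$ is the projection onto the summand
$\langle b_1\wedge b_2\rangle\cong\Z_{m_2}$.

Let $\eps(I)=d\Z$. For $z\in H_2(\wt{K})$ all the coordinates of $\ov{z}$ are
multiples of $d$, so $\ov{z}\in dH_2(K)$. Then \eqref{Hopf} gives an isomorphism
$$H_2(K)\otimes\Z_d\cong\Lambda^2G\otimes\Z_d$$
under which $f_*\otimes 1$ corresponds to $\Lambda^2\phi\otimes 1$. The left
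side is $\Z_d^{\,k-n}$ and the right side is annihilated by $m_2$, so
$d\mid m_2$. Thus $-f_*\otimes 1$ is a projection of $\Z_d^{\,k-n}$ onto a
summand isomorphic to $\Z_{m_2}\otimes\Z_d=\Z_d$, and its trace is therefore
$1\in\Z_d$. Since $H_1(K;\Q)=0$, we obtain
\[
L(f)=1+\tr\bigl(f_*:H_2(K)\to H_2(K)\bigr)\equiv 0 \pmod d.\qedhere
\]
\end{proof}

\begin{proposition}\label{NielsenZero}
A compact connected two-dimensional polyhedron $X$ with finite abelian
fundamental group and $H_2(X)\neq 0$ has a self-map with Nielsen number zero.
\end{proposition}

\begin{proof}
Collapsing a maximal tree of a triangulation gives a homotopy equivalence
$u:X\to K$, with $K$ as in Section \ref{Fox}. Take $f$ as in Lemma
\ref{Congruence}. Then $\eps(T(f))\in\eps(I)$, so $T(f)\in I+J$, and $I+J=I$ by
Lemma \ref{Augmentation}. Lemma \ref{Modify} with $t=-T(f)$ provides a map $f'$
with $T(f')=0$, and $N(f')=0$ by Theorem \ref{Trace}. If $v$ is a homotopy
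inverse of $u$, then $N(vf'u)=N(f'uv)=N(f')=0$.
\end{proof}

\begin{theorem}\label{Main}
The fundamental group of a Bing space is not abelian.
\end{theorem}

\begin{proof}
Suppose otherwise, and choose a triangulated counterexample $X$ with as few
simplices as possible. Then $\pi_1(X)=H_1(X)$ is finite and $H_2(X)\neq 0$. The
only compact connected surface with these properties is $S^2$, whose antipodal
map has no fixed points. So $X$ is not a surface.

Assume that a point $x$ disconnects a connected open neighborhood $U$. In the
Mayer--Vietoris sequence
$$H_1(X)\to\wt{H}_0(U-\{x\})\to\wt{H}_0(X-\{x\})$$
the first group is finite and the second is free and non-zero, so $X-\{x\}$ is
disconnected. If $x$ is a vertex, then $X$ is the wedge of two proper
subcomplexes $A$ and $B$. If not, $x$ lies in an edge which is not a face of any
triangle, and $X$ consists of two disjoint subcomplexes $A$ and $B$ joined by
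this edge. In both cases $A$ and $B$ are retracts of $X$, so they have the fixed
point property and abelian fundamental groups. Since
$H_2(X)=H_2(A)\oplus H_2(B)$, one of them is a smaller counterexample, which is
impossible.

Hence $X$ has no local separating points. By Proposition \ref{NielsenZero} and
Theorem \ref{JiangThm} it has a self-map without fixed points, a contradiction.
\end{proof}

\end{document}
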